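\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\M{\mathbb M}
\def\A{\mathbb A}
\def\B{\mathbb B}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\ep{\epsilon}
\def\wh{\widehat}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Characteristic factors at almost all times]{Topological characteristic factors at almost all times and along almost all primes}
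\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ be a minimal system, let $X_\infty$ be its maximal $\infty$-step pro-nilfactor, and let $P_1,\ldots,P_d$ be integer polynomials with non-constant differences. Roughly speaking, the saturation theorems of topological dynamics say that if a configuration $(T^{P_1(n)}y,\ldots,T^{P_d(n)}y)$ occurs in $X_\infty$ at a time $n$, then its lifts are approximated in $X$ at some time. We show that they are approximated at the same time $n$, except for a set of $n$ which has zero Banach density and zero relative density in the primes. In particular, in a minimal weakly mixing system, any non-empty open sets satisfy $T^{-P_1(p)}U_1\cap\ldots\cap T^{-P_d(p)}U_d\neq\emptyset$ for almost all primes $p$. We deduce a local-to-global principle for prime return times. We also show that in a totally minimal system a generic point has a dense orbit along the primes, which answers a question of Glasner, Huang, Shao, Weiss and Ye.
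\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cai and Shao \cite{CS} extended Glasner's theorem on topological characteristic factors to products of minimal systems, and used this to find one time $n$ that serves several configurations at once. We show that almost every time allowed by the pro-nilfactor serves, and that the same holds for almost every prime.

\subsection{Characteristic factors and return times}

Let $(X,T)$ be a minimal system and $\tau_d=T\times T^2\times\ldots\times T^d$. Following Glasner \cite{G94}, a factor $\pi:X\to Y$ is a \emph{$d$-step topological characteristic factor} if for generic $x$ the $\tau_d$-orbit closure of $(x,\ldots,x)$ is \emph{saturated}, that is, a union of fibres of $\pi\times\ldots\times\pi$. Here ``generic'' means ``in a dense $G_\delta$ set''. In \cite{G94,CS} such factors are found in the PI tower, and \cite{CS} records the conjecture that pro-nilfactors suffice. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved that, up to almost one to one modifications, the maximal $\infty$-step pro-nilfactor $\pi:X\to X_\infty$ is characteristic. This was extended to polynomials by Qiu \cite{Q}, to pro-nilfactors of finite step by Ye and Yu \cite{YY}, and to product systems in \cite{QXYY,WY}.

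These results can be stated in terms of return times. Polynomials $P_1,\ldots,P_d$ on $\Z^s$ with integer coefficients are \emph{essentially distinct} if $P_i-P_j$ is non-constant for $i\ne j$. For subsets $U_1,\ldots,U_d$ of a system put
\[
R(U)=R(U_1,\ldots,U_d)=\{n\in\Z^s:\ T^{-P_1(n)}U_1\cap\ldots\cap T^{-P_d(n)}U_d\neq\emptyset\}.
\]
For an open set $U\subseteq X$ let
\[
\wh U=\inte\overline{\pi(U)}\subseteq X_\infty .
\]
For open sets one has $R(U)\subseteq R(\wh U)$. For $s=1$, Qiu's theorem says that $R(U)$ is non-empty whenever $R(\wh U)$ is. The strongest comparison we know of is due to Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite{GKLMRR}: the set $R(\wh U)\setminus R(U)$ is not piecewise syndetic. Kousek \cite{K} obtained the same with a pro-nilfactor of finite step.

A set which is not piecewise syndetic may have density close to $1$, and may contain every prime. In ergodic theory much more is known. A polynomial correlation sequence agrees with the one on the measurable pro-nilfactor up to an error which tends to zero in Banach density (Bergelson, Host and Kra \cite{BHK}, Leibman \cite{L15}) and in density along the primes (Le \cite{Le}). This does not transfer directly, because the measurable pro-nilfactor may be far larger than $X_\infty$. For instance, a uniquely ergodic minimal weakly mixing system can be measurably isomorphic to an odometer \cite{Leh}. Our main result is that the topological statement holds nevertheless.

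\begin{main}\label{A}
Let $(X,T)$ be a minimal system and let $P_1,\ldots,P_d$ be essentially distinct polynomials on $\Z^s$. Let $U_1,\ldots,U_d\subseteq X$ be non-empty and open, and let $K_i\subseteq\wh U_i$ be compact. Then
\[
R(K_1,\ldots,K_d)\setminus R(U_1,\ldots,U_d)
\]
has upper Banach density zero. If $s=1$, it also has relative density zero in the primes.
\end{main}

One may replace $X_\infty$ by the maximal $k$-step pro-nilfactor, where $k$ depends only on the polynomials (Theorem \ref{finite}). The compact sets $K_i$ cannot be replaced by the sets $\wh U_i$, even when $\pi$ is open (Example \ref{example}). The results of \cite{GKLMRR,K} follow from our proof (Remark \ref{ps}).

\subsection{Orbits along the primes}

In \cite[Section 1.1]{GHSWY} it was asked whether a generic point of a totally minimal system has a dense orbit along a non-constant polynomial and, as a harder problem, along the primes. Qiu \cite{Q} settled the polynomial case. For the primes we first prove a local-to-global principle, valid in every minimal system.

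\begin{main}\label{B}
In the setting of Theorem \ref{A}, let $s=1$. Suppose that for every $Q\in\N$ the set $R(K_1,\ldots,K_d)$ contains an integer coprime to $Q$. Then the primes in $R(U_1,\ldots,U_d)$ have positive lower relative density.
\end{main}

\begin{main}\label{C}
Let $(X,T)$ be totally minimal and let $P_1,\ldots,P_d\in\Z[n]$ be non-constant and essentially distinct. Let $L_x$ be the set of limit points of $(T^{P_1(p)}x,\ldots,T^{P_d(p)}x)$ as the prime $p$ tends to infinity. Then for generic $x$:
\begin{enumerate}
\item $L_x=X^d$ if $1,P_1,\ldots,P_d$ are linearly independent. In particular, $\{T^px: p \text{ prime}\}$ is dense in $X$.
\item In general, $L_x$ is the closure of $\{(T^{P_1(n)}x,\ldots,T^{P_d(n)}x):n\in\Z\}$.
\end{enumerate}
\end{main}

Part (2) uses a recent theorem of Ouyang, Qiu and Ye \cite{OQY}, which is needed nowhere else.

\subsection{Weak mixing and independence}

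Call a subset of $\Z$ \emph{negligible} if it has upper Banach density zero and relative density zero in the primes. If $(X,T)$ is minimal and weakly mixing, then $X_\infty$ is a point, so Theorem \ref{A} says that $\Z\setminus R(U_1,\ldots,U_d)$ is negligible. For two sets and the polynomials $0,n$, the Banach density part of this is known (see \cite{HY}). A finite union of negligible sets is negligible, so finitely many configurations, in possibly different minimal systems, can be treated at once. In Section \ref{sec-app} we apply this to the independence sets studied in \cite{CS}.

\subsection{Organization of the paper}

Sections \ref{sec-pre} and \ref{sec-omega} contain the quoted results and describe the compactification of $\Z^s$ defined by nilsequences. The proof is built on \emph{covers}, introduced in Section \ref{sec-cover}. A cover is a finite list of substitutions such that, for every starting point and every time in some region, one of the substitutions produces the desired configuration in $X$. If the exceptional set were large, we could place all the substituted times inside it, which is absurd. Section \ref{sec-poly} constructs such covers inside sets of positive density.

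That construction shifts the time by fixed integers, and a set of primes of positive relative density need not contain two elements at a given distance. So in Section \ref{sec-prime} we run a second induction, in which the shifts remain free variables and the whole of Section \ref{sec-poly} is a single step. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec-main}, and Theorem \ref{C} in Section \ref{sec-app}.

The only saturation theorem we use is the linear one of \cite{GHSWY}. Our inductions are forms of Bergelson's PET induction, and the use of minimality to remove one open set at a time comes from its topological versions \cite{BL96,HSY19,Q}. The weights for the primes come from the $W$-trick of Green and Tao \cite{GT10}.

\section{Preliminaries}\label{sec-pre}

This section fixes notation and states the results that we quote. Throughout, $X$ is a compact metric space, $T$ is a minimal homeomorphism of $X$, polynomials have integer coefficients, and $p$ denotes a prime.

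\subsection{Pro-nilfactors}

Let $\pi_k:X\to X_k$ be the maximal $k$-step pro-nilfactor \cite{HKM,SY}, and let $\pi:X\to Y=X_\infty$ be the inverse limit of these factors. The system $Y$ is an inverse limit of minimal nilsystems \cite{DDMSY}, so it is distal and uniquely ergodic. A factor map of minimal systems sends non-empty open sets to sets with non-empty interior. Hence $\inte\pi(U)$ is a dense open subset of $\wh U$.

\begin{thm}[{\cite[Theorem A]{GHSWY}}]\label{ghswy}
There are minimal almost one to one extensions $X^*\to X$ and $Y^*\to Y$, and a factor map $\pi^*:X^*\to Y^*$ lifting $\pi$, such that $Y^*$ is a $d$-step topological characteristic factor of $X^*$ for all $d\ge2$.
\end{thm}

\begin{cor}\label{base}
There is $x_*\in X$ with the following property, where $y_*=\pi(x_*)$. If $c_1,\ldots,c_d$ are distinct positive integers and $U_1,\ldots,U_d$ are open sets meeting $\pi^{-1}(y_*)$, then there is $u\in\Z$ with $T^{c_iu}x_*\in U_i$ for all $i$.
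\end{cor}

\begin{proof}
A generic $x'\in X^*$ has saturated $\tau_d$-orbit closures for all $d$, and $\pi^*(x')$ is the only point of $Y^*$ above its image $y_*\in Y$. The $\pi^*$-fibre of $x'$ is then the full preimage of $\pi^{-1}(y_*)$. Let $x_*\in X$ be the image of $x'$. The $\tau_d$-orbit closure of $(x_*,\ldots,x_*)$ contains $\pi^{-1}(y_*)^d$ for every $d$, and the claim follows.
\end{proof}

We fix $x_*$, $y_*$ and an ergodic invariant measure $\mu$ on $X$. The images of $\mu$ on factors are also written $\mu$.

\subsection{Nilsystems and nilsequences}

A \emph{$\Z^s$-nilsystem} is a nilmanifold $Z$ with an action of $\Z^s$ by translations, written $(h,z)\mapsto hz$. A \emph{basic nilsequence} is a sequence $h\mapsto f_0(hz)$ with $f_0\in C(Z)$, and a \emph{nilsequence} is a uniform limit of basic ones. We write $\M$ for the limit of averages over boxes all of whose sides tend to infinity, uniformly in their position. A bounded sequence $f$ is \emph{null} if $\M|f|=0$.

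\begin{enumerate}
\item[(N1)] \cite{L05a,L05b} Nilsystems are distal, and their orbit closures are minimal, uniquely ergodic nilsystems. So $\M f$ exists for every nilsequence, and can be computed one group of variables at a time. The composition of a basic nilsequence with a polynomial map is a basic nilsequence.
\item[(N2)] \cite{L05a} If a minimal $\Z$-nilsystem $(Z,S)$ has $q$ connected components, then $S$ permutes them cyclically, and every non-zero power of $S^q$ is uniquely ergodic on each of them.
\item[(N3)] \cite{L15} If $Z'$ is a subnilmanifold of a $\Z^s$-nilsystem $Z$ and $f_0\in C(Z)$, then $h\mapsto\int_{hZ'}f_0$ is the sum of a nilsequence and a null sequence. So is every polynomial correlation sequence $n\mapsto\int\prod_i f_i\circ T^{P_i(n)}\,d\mu$ on $\Z^s$, where $f_i\in L^\infty(\mu)$.
\item[(N4)] \cite{Le}, building on \cite{GT10,GT12}. For $s=1$, the null part of a polynomial correlation sequence tends to zero in density along the primes. In the setting of (N2), the averages of $f_0(S^pz)$ over the primes $p\le N$ converge to the mean of $f_0(S^nz)$ over the integers $n$ coprime to $q$.
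\end{enumerate}

A non-negative nilsequence of mean zero vanishes identically. So the \emph{nil part} of a sequence as in (N3) is unique, and passing to nil parts preserves inequalities. In particular, the class of sequences with such a decomposition is closed under uniform limits, and the nil parts converge uniformly.

The next lemma is a uniform version of the IP$_r^*$-recurrence of nilsystems (see \cite{BL18}). We write $u_J=\sum_{j\in J}u_j$.

\begin{lem}\label{ip}
Let $S$ be a translation of a nilmanifold $Z$ and let $\ep>0$. There is $r$ such that for all $z\in Z$ and $u_1,\ldots,u_r\in\Z$, some non-empty $J\subseteq\{1,\ldots,r\}$ satisfies $\dist(S^{u_J}z,z)<\ep$.
\end{lem}

\begin{proof}
Let $Z$ be $k$-step, and suppose that there is a counterexample $z,u_1,\ldots,u_r$ for every $r$. Partition $Z$ into finitely many cells of diameter less than $\delta$. For large $r$, the finite unions theorem gives disjoint non-empty sets $J_1,\ldots,J_{k+1}$ such that the points $S^{u_J}z$, with $J$ a non-empty union of them, all lie in one cell. Letting $\delta\to0$, we get $z,w$ with $\dist(z,w)\ge\ep$ such that $(z,w,\ldots,w)$ is a limit of parallelepipeds $(S^{\omega\cdot v}z')_{\omega\in\{0,1\}^{k+1}}$. In a $k$-step nilmanifold each vertex of such a limit is determined by the other vertices \cite[Chapter 12]{HK}. Since $(w,w,\ldots,w)$ is a parallelepiped, $z=w$. This is a contradiction.
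\end{proof}

\section{Basic facts about the nil-compactification}\label{sec-omega}

Here we turn densities in the integers and in the primes into measures on a compact space.

\subsection{The space $\Omega_s$ and averaging}

Let $\Omega_s$ be the compactification of $\Z^s$ whose continuous functions are the nilsequences. The points of $\Z^s$ are its \emph{integer points}. Each orbit map $h\mapsto hz$ into a nilsystem extends to a continuous map $\xi\mapsto\xi z$ on $\Omega_s$, and the sets $\{\xi:\xi z\in V\}$ with $V$ open form a base. So the integer points of a non-empty open set are syndetic. The mean $\M$ defines a Radon probability measure $\lambda$ on $\Omega_s$ with full support.

By (N1), polynomial maps $\Z^t\to\Z^s$ extend to continuous maps $\Omega_t\to\Omega_s$, for which we use the same formulas. We name the variables when this helps. Thus $\Omega(m,n)$ is the compactification for the pair $(m,n)$, and $\pr:\Omega(m,n)\to\Omega(n)$ forgets $m$. Functions and sets on $\Omega(n)$ are regarded as functions and sets on $\Omega(m,n)$ through this map, and likewise for other variables. The variable $m$ always ranges over $\Z$.

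A map $\gamma:\Z\times\Z^t\to\Z\times\Z^s$ is \emph{triangular} if
\[
\gamma(m,v)=(m+q_\gamma(v),L_\gamma(v)),
\]
where $q_\gamma$ is a polynomial and $L_\gamma$ is affine and onto. It is a \emph{shear} if $L_\gamma$ is a translation. Surjective affine maps send $\lambda$ to $\lambda$. So do triangular maps, as one sees by averaging over $m$ first.

For $f\in C(\Omega(h,u))$, let $\A_uf\in C(\Omega(h))$ be the nil part of $h\mapsto\M_uf(h,u)$. It exists by (N3), since for basic $f$ this sequence is an integral over translates of a subnilmanifold. Null sequences do not affect means, so
\begin{equation}\label{fubini}
\int g(h)\prod_{j=1}^\ell f_j(h,u_j)\,d\lambda=\int g\prod_{j=1}^\ell\A_uf_j\,d\lambda .
\end{equation}
The case $\ell=1$ shows that $\A_u$ is the conditional expectation onto $\Omega(h)$. Hence it commutes with shears of the variable $h$, and it extends to bounded Borel functions. For these, \eqref{fubini} remains true by approximation in $L^1$.

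\begin{lem}\label{fibre}
If $\phi\ge0$ is continuous on $\Omega(m,n)$ and $\phi(\xi)>0$, then $\A_m\phi(\pr\xi)>0$.
\end{lem}

\begin{proof}
Decreasing $\phi$, we may assume that it is basic. Let $\phi(\xi)>2a>0$. By Lemma \ref{ip} and uniform continuity there is $r$ with the following property. If $\phi(m,n)>2a$ and $u\in\N$, then $\phi(m+ju,n)>a$ for some $1\le j\le r$. For such $(m,n)$, at least $N/r$ integers $t\in[1,rN]$ satisfy $\phi(m+t,n)>a$, so the mean of $\phi(\cdot,n)$ is at least $a/r^2$. Hence the integer points of the open set $\{\phi>2a\}\cap\{\A_m\phi<a/(2r^2)\}$ have density zero, and this set is empty.
\end{proof}

\subsection{Measures attached to the primes}

For $w\in\N$ and $n\in\Z$ put
\[
\nu_w(n)=\prod_{p\le w}\frac{p}{p-1}\,1_{p\nmid n}.
\]
A \emph{sieve} in the variables $(n,u)\in\Z\times\Z^s$ is a non-empty finite set $\cK$ of affine forms $\kappa(n,u)=n+k(u)$ with pairwise distinct linear parts. Put $\nu_w^\cK=\prod_{\kappa\in\cK}\nu_w\circ\kappa$. The following lemma is a variant of Gallagher's averaging of the singular series \cite{Ga}.

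\begin{lem}\label{sieve}
For $f\in C(\Omega(m,n,u))$, the limit $\B f=\lim_{w\to\infty}\A_n(f\nu_w^\cK)$ exists in $L^r(\Omega(m,u),\lambda)$ for every $r<\infty$. If $f$ is basic, then $\B f=F\mathfrak S$, where $F$ is continuous and $\mathfrak S\ge0$ is a Borel function on $\Omega(u)$.
\end{lem}

\begin{proof}
Let $\omega_p(u)$ be the number of classes modulo $p$ occupied by the numbers $k(u)$, and let
\[
\beta_p(u)=(1-\omega_p(u)/p)(1-1/p)^{-|\cK|}.
\]
Always $\beta_p=1+O(p^{-1})$. Outside a set of measure $O(p^{-1})$ we have $\omega_p=|\cK|$, and there $\beta_p=1+O(p^{-2})$. So $\int|\beta_p^r-1|\,d\lambda=O_r(p^{-2})$. The $\beta_p$ are independent by the Chinese remainder theorem. Therefore, for each $q$, the products $\prod_{q<p\le w}\beta_p$ converge almost everywhere and are bounded in every $L^r$. Hence they converge in every $L^r$.

Let $f(h)=f_0(hz)$ be basic, and let $S$ be the translation corresponding to the variable $n$. The action is commutative, so the $S$-orbit closures of all the points $hz$ are homeomorphic. Let $q$ be their number of components. By (N2), if $q\mid Q$, the mean of $f(m,\cdot,u)$ over a class modulo $Q$ depends only on its reduction modulo $q$. So for $w\ge q$,
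\[
\A_n(f\nu_w^\cK)=\A_n(f\nu_q^\cK)\prod_{q<p\le w}\beta_p .
\]
This proves the lemma for basic $f$. The general case follows from the bound $|\A_n(f\nu_w^\cK)|\le\|f\|_\infty\prod_{p\le w}\beta_p$.
\end{proof}

Thus $\nu_w^\cK\lambda$ converges weakly to a finite Radon measure $\nu^\cK$ on $\Omega(m,n,u)$, and $\B f$ is the $\lambda$-density of the projection of $f\nu^\cK$ to $\Omega(m,u)$. This description extends $\B$ to a positive contraction $L^1(\nu^\cK)\to L^1(\lambda)$. It sends functions on $\Omega(n,u)$ to functions on $\Omega(u)$, because it does so for continuous functions.

In the same way $\nu_w\lambda$ converges to a probability measure $\nu$ on $\Omega_1$. If $f$ is basic and comes from a minimal nilsystem with $q$ components, then $\int f\,d\nu$ is the mean of $f$ over the integers coprime to $q$. By (N4), \emph{the primes are equidistributed in $\Omega_1$ with respect to $\nu$}. Moreover,
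\begin{equation}\label{supp}
\bigcap_w\{\nu_w>0\}\subseteq\operatorname{supp}\nu .
\end{equation}
Indeed, if such an $f\ge0$ is positive at a point of the left side, then it is positive at an integer $n$ coprime to $q$, and so it has positive mean on $n+q\Z$.

\section{Covers}\label{sec-cover}

In this section we define covers, explain what they are good for, and construct the simplest ones.

\subsection{Definitions and first properties}

A \emph{family} on $\Z^s$ is a finite, possibly empty, list $\cP=(P_i,U_i)_{i\in I}$ of essentially distinct polynomials on $\Z^s$ and non-empty open subsets of $X$. It is \emph{linear} if all degrees are at most $1$. Since $Y$ is an inverse limit of nilsystems, $(m,n)\mapsto T^{m+P_i(n)}y_*$ extends to a continuous map $\upsilon_i:\Omega(m,n)\to Y$. The region allowed by the pro-nilfactor is the open set
\[
O(\cP)=\bigcap_{i\in I}\upsilon_i^{-1}(\wh U_i).
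\]
A \emph{window} is a set $O\cap E\subseteq\Omega(m,n)$, where $O$ is open in $\Omega(m,n)$ and $E$ is a Borel subset of $\Omega(n)$.

\begin{de}
A \emph{cover} of $\cP$ is a pair $\cC=(O,\Gamma)$, where $O\subseteq\Omega_{1+t}$ is open and $\Gamma$ is a non-empty finite list of triangular maps $\Z^{1+t}\to\Z^{1+s}$, with the following property. There are compact sets $C_i\subseteq U_i$ such that for every integer point $h\in O$ there is $\gamma\in\Gamma$ for which $(m,n)=\gamma(h)$ satisfies
\[
T^{m+P_i(n)}x_*\in C_i\quad\text{for all }i\in I.
\]
In this case we say that $\gamma(h)$ \emph{realizes} $\cP$. For $W\subseteq\Omega_{1+s}$ put
\[
\cC^*W=O\cap\bigcap_{\gamma\in\Gamma}\gamma^{-1}W .
\]
\end{de}

If $W$ is a window, so is $\cC^*W$. Let $\cP^\Gamma$ be the list $(P_i\circ L_\gamma+q_\gamma,U_i)$, indexed by $I\times\Gamma$. If its polynomials are essentially distinct, it is a family, and $W\subseteq O(\cP)$ implies $\cC^*W\subseteq O(\cP^\Gamma)$.

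\begin{lem}\label{compose}
Split $\cP$ into two families $\cP_0$ and $\cP_1$. Let $\cC=(O,\Gamma)$ be a cover of $\cP_0$, and let $\cC'=(O',\Gamma')$ be a cover of $\cP_1^\Gamma$. Then the set $\cC'^*O$ and the maps $\gamma\circ\gamma'$ form a cover $\cC''$ of $\cP$, and $\cC''^*W=\cC'^*(\cC^*W)$.
\end{lem}

\begin{proof}
Let $h\in\cC'^*O$ be an integer point. Choose $\gamma'$ such that $\gamma'(h)$ realizes $\cP_1^\Gamma$. Then $\gamma\gamma'(h)$ realizes $\cP_1$ for every $\gamma\in\Gamma$, with the compact sets $\bigcup_\gamma C_{i,\gamma}$. Since $\gamma'(h)\in O$, one of these points also realizes $\cP_0$. The formula for $\cC''^*W$ is immediate.
\end{proof}

\begin{lem}\label{positive}
Let $\Psi\in C(\Omega_s)$ be the nil part of $c(n)=\mu(\bigcap_iT^{-P_i(n)}U_i)$. If $\cC$ is a cover of $\cP$, then $\cC^*\{\Psi=0\}=\emptyset$.
\end{lem}

\begin{proof}
Let $\cC=(O,\Gamma)$ and $\xi\in O$. Choose a continuous $\phi$ with $0\le\phi\le1_O$ and $\phi(\xi)>0$. For $v\in\Z^t$ consider the closed sets
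\[
F_{\gamma,v}=T^{-q_\gamma(v)}\bigcap_iT^{-P_i(L_\gamma v)}C_i .
\]
We have $\mu(F_{\gamma,v})\le c(L_\gamma v)$, and $\phi(m,v)\le\sum_\gamma1_{F_{\gamma,v}}(T^mx_*)$ for all $m$. Since $\mu$ is ergodic and the orbit of $x_*$ is dense, this orbit is equidistributed for $\mu$ along some intervals whose lengths tend to infinity. Averaging over these intervals gives
\[
\M_m\phi(m,v)\le\sum_\gamma c(L_\gamma v).
\]
Null sequences remain null under composition with surjective affine maps. Passing to nil parts, we get $\A_m\phi\le\sum_\gamma\Psi\circ L_\gamma$ on $\Omega_t$. By Lemma \ref{fibre}, $\Psi(L_\gamma\pr\xi)>0$ for some $\gamma$, that is, $\gamma(\xi)\notin\{\Psi=0\}$.
\end{proof}

\subsection{Linear families and open sets}

\begin{lem}\label{linear}
Let $\cP$ be a linear family and let $O\subseteq O(\cP)$ be non-empty and open. Then $\cP$ has a cover $(O',\Gamma)$ such that $O'\neq\emptyset$, every $\gamma\in\Gamma$ is a translation, and $\gamma(O')\subseteq O$.
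\end{lem}

\begin{proof}
Write $\Lambda_i(m,n)=m+P_i(n)$.

\medskip\noindent\textbf{Claim:} \emph{some integer point $h_1\in O$ satisfies $T^{\Lambda_i(h_1)}x_*\in U_i$ for all $i$.}
\medskip

The values of $\Lambda_i$ on the integer points of $O$ form a syndetic set. So the corresponding points $T^{\Lambda_i(h)}y_*$ form a somewhere dense subset of $\wh U_i$, and one of them lies in $\inte\pi(U_i)$. Shrinking $O$ for each $i$ in turn, we find an integer point $h_0\in O$ with $T^{\Lambda_i(h_0)}y_*\in\pi(U_i)$ for all $i$.

The linear parts of the $\Lambda_i$ are distinct and have $m$-coefficient $1$. So there is $e\in\Z^{1+s}$ for which the integers $c_i=\Lambda_i(h_0+e)-\Lambda_i(h_0)$ are distinct and positive. By Lemma \ref{ip} there is $r$ such that for any $u_1,\ldots,u_r\in\Z$, we have $h_0+u_Je\in O$ for some non-empty $J$. Let $N>\max_ic_i$ and $a_j=N^j$ for $1\le j\le r$. The positive integers $c_ia_J$, for $i\in I$ and $J\neq\emptyset$, are distinct. Each set $T^{-\Lambda_i(h_0)}U_i$ meets $\pi^{-1}(y_*)$, so Corollary \ref{base} gives $u\in\Z$ with
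\[
T^{c_ia_Ju}x_*\in T^{-\Lambda_i(h_0)}U_i\quad\text{for all $i$ and all }J\neq\emptyset .
\]
Choose $J$ with $h_1=h_0+a_Jue\in O$. This proves the claim.

\medskip
Choose a nilsystem $Z$, a point $z\in Z$ and an open set $V$ with $h_1\in\{\xi:\xi z\in V\}\subseteq O$. Let $\Z^{1+s}$ act on $X^I$ through the linear parts of the $\Lambda_i$, and let $\mathbf x=(T^{\Lambda_i(0)}x_*)_i$. We show that $(\mathbf x,z)$ is a minimal point, by Glasner's argument \cite{G94}, \cite[Chapter 1]{G03}.

Let $v\in\beta\Z$ be a minimal idempotent with $vx_*=x_*$, and let $\tilde v\in\beta(\Z^{1+s})$ be its image under $m\mapsto(m,0)$. There is a minimal idempotent $v'$ with $v'\tilde v=\tilde vv'=v'$. The linear part of $\Lambda_i$ extends to a homomorphism $\beta(\Z^{1+s})\to\beta\Z$ which sends $\tilde v$ to $v$. It sends $v'$ to an idempotent below $v$, which equals $v$ by minimality. So $v'\mathbf x=\mathbf x$. Also $v'z=z$ by distality. Hence the orbit closure $M$ of $(\mathbf x,z)$ is minimal.

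Choose open sets $U_i'\ni T^{\Lambda_i(h_1)}x_*$ with closures $C_i\subseteq U_i$. The open set $G=\prod_iU_i'\times V$ meets $M$, so every orbit in $M$ enters $G$. The fibre of $M$ over $z$ is compact. Hence there are $b_1,\ldots,b_\ell\in\Z^{1+s}$ and an open set $V'\ni z$, with $b_jV'\subseteq V$, such that each point of $M$ over $V'$ is moved into $G$ by some $b_j$. Take $O'=\{\xi:\xi z\in V'\}$ and the translations by the $b_j$.
\end{proof}

\section{Covers inside sets of positive density}\label{sec-poly}

The goal of this section is the following theorem.

\begin{thm}\label{cover}
Let $\cP$ be a family and let $W\subseteq O(\cP)$ be a window with $\lambda(W)>0$. Then $\cP$ has a cover $\cC$ consisting of shears such that $\lambda(\cC^*W)>0$.
\end{thm}

\subsection{Linear families and windows}

Lemma \ref{linear} gives no control of the translations beyond an open condition. We gain control by treating one member of the family at a time, and adding free variables in the directions which do not affect that member.

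\begin{lem}\label{separated}
Let $\cP$ be a non-empty linear family on $\Z^s$, and let $W\subseteq O(\cP)$ be a window with $\lambda(W)>0$. Let $\Theta$ be a finite union of proper affine subspaces of $\mathbb Q^s$. Then $\cP$ has a cover $\cC$, consisting of translations by vectors $(a_\alpha,k_\alpha)\in\Z\times\Z^s$, such that $\lambda(\cC^*W)>0$ and $k_\alpha-k_{\alpha'}\notin\Theta$ for $\alpha\neq\alpha'$.
\end{lem}

\begin{proof}
Write $W=O\cap E$ and $P_i(n)=c_i\cdot n+P_i(0)$ for $1\le i\le r$. For $t\in\Z^s$ let $e_i(t)=(-c_i\cdot t,\,t)$. Adding $e_i(t)$ to $(m,n)$ does not change $m+P_i(n)$.

\medskip\noindent\textbf{Claim:} \emph{for $0\le i\le r$, the first $i$ members of $\cP$ have a cover $\cC_i$ with $\lambda(\cC_i^*W)>0$ whose maps have the form
\[
\gamma_\alpha(m,n,u)=(m,n)+\sum_{l=1}^ie_l(u_{l,j_l})+b_\alpha .
\]
Here $\alpha=(j_1,\ldots,j_i)$ runs over a set $A_i=\prod_{l\le i}\{1,\ldots,\ell_l\}$, the $b_\alpha$ are constant, and $u=(u_{l,j})$ is a list of variables in $\Z^s$.}
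\medskip

For $i=0$ take the whole space and the identity map. Suppose that $\cC_i$ has been constructed. Write $h=(m,n,u)$, and let $L_\alpha(h)\in\Z^s$ be the second component of $\gamma_\alpha(h)$. Then $\cC_i^*W=O_i\cap\bigcap_\alpha L_\alpha^{-1}E$ with $O_i$ open. Choose a continuous $\phi$ with $0\le\phi\le1_{O_i}$ such that
\begin{equation}\label{f}
f=\phi\prod_{\alpha\in A_i}1_E\circ L_\alpha
\end{equation}
has positive integral.

Let $i<r$. Put $e(t)=(e_{i+1}(t),0)$ and $D=\A_t[f(h+e(t))]$, so that $\int D\,d\lambda=\int f\,d\lambda>0$. We have $L_\alpha(h+e(t))=L_\alpha(h)+t$. So replacing $1_E$ by a continuous function $g$ with $0\le g\le1$ changes $D$ by at most $|A_i|\,\|1_E-g\|_{L^1(\lambda)}$ \emph{in the $L^\infty$ norm}. Hence we may take $D$ to be continuous.

Let $\cQ$ be obtained from the single member $(P_{i+1},U_{i+1})$ by substituting all the maps $\gamma_\alpha$. Up to constants, its polynomials are
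\[
c_{i+1}\cdot n+\sum_{l=1}^i(c_{i+1}-c_l)\cdot u_{l,j_l}.
\]
They are essentially distinct because $c_{i+1}\ne c_l$, so $\cQ$ is a linear family. Adding $e(t)$ to $h$ affects neither membership in $O(\cQ)$ nor realization of $\cQ$. Since $f$ vanishes outside $O(\cQ)$, so does $D$, almost everywhere. Thus $\{D>0\}\cap O(\cQ)$ is non-empty and open.

Lemma \ref{linear} gives a cover of $\cQ$, consisting of an open set $O'\neq\emptyset$ and translations by $b'_1,\ldots,b'_\ell$, with $D>0$ on each $O'+b'_j$. Introduce new variables $t_1,\ldots,t_\ell\in\Z^s$. The set $O'$ and the maps $h+b'_j+e(t_j)$ also form a cover $\cC'$ of $\cQ$. By \eqref{fubini},
\[
\lambda(\cC'^*(\cC_i^*W))\ge\int1_{O'}(h)\prod_jf(h+b'_j+e(t_j))\,d\lambda=\int_{O'}\prod_jD(h+b'_j)\,d\lambda>0 .
\]
Lemma \ref{compose} now gives $\cC_{i+1}$, with $u_{i+1,j}=t_j$. The claim is proved.

\medskip
It remains to fix $u$. Take $f$ as in \eqref{f} with $i=r$. For an integer value of $u$, let $I(u)$ be the integral of $f(\cdot,\cdot,u)$ over $\Omega(m,n)$. Replacing $1_E$ by $g$ changes both $I(u)$ and $\int f\,d\lambda$ by at most $|A_r|\,\|1_E-g\|_{L^1(\lambda)}$, uniformly in $u$. Hence $\M_uI(u)=\int f\,d\lambda>0$. For $\alpha\ne\alpha'$, the difference $L_\alpha-L_{\alpha'}$ is a surjective affine function of $u$, so it lies in $\Theta$ only for a set of $u$ of density zero. Choose $u$ outside these sets with $I(u)>0$, and substitute it into $\cC_r$.
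\end{proof}

\subsection{Proof of Theorem \ref{cover}}\label{pet}

Call a polynomial \emph{low} if its degree is at most $1$. The \emph{type} of any other polynomial is its degree, and its \emph{leading part} is its homogeneous part of top degree. We regard ``low'' as the smallest type.

The \emph{weight} of a family assigns to the type ``low'' the number $1$ if there is a low member, and $0$ otherwise. To every other type it assigns the number of distinct leading parts of members of that type. Two weights are compared at the largest type where they differ. This is a well-ordering, and we argue by induction on the weight. For the empty family, the whole space and the identity map form the required cover.

\medskip\noindent\emph{Case 1: $\cP$ is non-empty and has no low member.} Let $P_1$ have the smallest type, and let $\gamma(m,n)=(m-P_1(n),n)$. The whole space and $\gamma$ form a cover of the empty family. The family $\cP^{\{\gamma\}}$ has the polynomials $P_i-P_1$. For types larger than that of $P_1$ the leading parts are unchanged, and for the type of $P_1$ their number drops by one. So the weight decreases. Apply the induction hypothesis to $\cP^{\{\gamma\}}$ and $\gamma^{-1}W$, and then Lemma \ref{compose}.

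\medskip\noindent\emph{Case 2: $\cP$ has a low member.} Let $\cP_0$ consist of the low members and $\cP_1$ of the others. Let $P,P'$ be polynomials of $\cP_1$, possibly equal, and let $\delta=\deg P\ge2$. The homogeneous part of degree $\delta-1$ of $n\mapsto P(n+k)$ is a non-constant affine function of $k$. So the $k$ for which $P(n+k)-P'(n)$ is constant in $n$ lie in a proper affine subspace. Let $\Theta$ be the union of these subspaces.

Apply Lemma \ref{separated} to $\cP_0$, $W$ and $\Theta$, and call the resulting cover $\cC=(O,\Gamma)$. By the choice of $\Theta$, the polynomials $P_i(n+k_\alpha)+a_\alpha$ of $\cP_1^\Gamma$ are essentially distinct. They have the same types and leading parts as those of $\cP_1$, and none is low. So the weight decreases. Apply the induction hypothesis to $\cP_1^\Gamma$ and $\cC^*W$, and then Lemma \ref{compose}. \qed

\section{Covers inside sets of primes}\label{sec-prime}

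We now replace $\lambda$ by the measures $\nu^\cK$. The key point is that the projection of $\nu^\cK$ which forgets $n$ is absolutely continuous, so Theorem \ref{cover} applies to the members of a family which do not involve $n$.

\begin{thm}\label{primecover}
Let $\cP$ be a family and $\cK$ a sieve, both in the variables $(n,u)\in\Z\times\Z^s$. Let $W\subseteq O(\cP)$ be a window with $\nu^\cK(W)>0$. Then $\cP$ has a cover $\cC$ with $\cC^*W\neq\emptyset$.
\end{thm}

\subsection{Members which do not involve $n$}

\begin{lem}\label{layer}
In the setting of Theorem \ref{primecover}, suppose that no polynomial of $\cP$ depends on $n$. Then $\cP$ has a cover $\cC$ whose maps have the form
\[
\theta_j(m,n,u,t)=(m+q_j(u),\ n+t_j,\ u+b_j),\qquad 1\le j\le\ell,\quad t\in\Z^\ell,
\]
such that $\nu^{\cK'}(\cC^*W)>0$, where $\cK'=\{\kappa\circ\theta_j:\kappa\in\cK,\ 1\le j\le\ell\}$.
\end{lem}

Note that the forms $n+t_j+k(u+b_j)$ have distinct linear parts, so $\cK'$ is a sieve in the variables $n$ and $(u,t)$.

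\begin{proof}
Write $W=O\cap E$ with $E\subseteq\Omega(n,u)$. By regularity we may assume that $E$ is compact. Choose a continuous $\phi$ with $0\le\phi\le1_O$ such that $D=\B(\phi1_E)$ has positive integral.

We first find a window on which $D$ is positive. Choose $g\in C(\Omega(n,u))$ and $\ep>0$ such that $H=\B(|1_E-g|+\ep)$ satisfies $\int H\,d\lambda<\frac12\int D\,d\lambda$. Note that $H$ is a function on $\Omega(u)$. Choose a basic nilsequence $f$ with $\|f-\phi g\|_\infty\le\ep$, and write $\B f=F\mathfrak S$ as in Lemma \ref{sieve}. Then $|D-F\mathfrak S|\le H$ almost everywhere, so $\int(F\mathfrak S-H)\,d\lambda>0$. Hence for some rational $a>0$ the window
\[
\{F>a\}\cap\{a\mathfrak S>H\}\subseteq\Omega(m,u)
\]
has positive $\lambda$-measure, and $D>0$ almost everywhere on it.

Let $\cP^\flat$ be $\cP$ regarded as a family in the variable $u$. Since $D=0$ almost everywhere outside $O(\cP^\flat)$, we may intersect this window with $O(\cP^\flat)$ without changing its measure. Theorem \ref{cover} then gives a cover of $\cP^\flat$, consisting of an open set $O'$ and shears $\gamma_j(m,u)=(m+q_j(u),u+b_j)$, such that
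\[
\delta:=\int\phi'\prod_{j=1}^\ell D\circ\gamma_j\,d\lambda>0
\]
for some continuous $\phi'$ with $0\le\phi'\le1_{O'}$. The set $O'$ and the maps $\theta_j$ form a cover $\cC$ of $\cP$.

For any continuous $f$, the substitution $n_j=n+t_j$ and \eqref{fubini} give
\[
\int\phi'\prod_j(f\circ\theta_j)\,\nu_w^{\cK'}\,d\lambda=\int\phi'\prod_j\A_n(f\nu_w^\cK)\circ\gamma_j\,d\lambda .
\]
Let $w\to\infty$. By the convergence in $L^\ell$ in Lemma \ref{sieve},
\[
\int\phi'\prod_j(f\circ\theta_j)\,d\nu^{\cK'}=\int\phi'\prod_j(\B f)\circ\gamma_j\,d\lambda .
\]
If $f=\phi g$ with $g\ge1_E$ continuous, the right side is at least $\delta$. These functions $g$ form a decreasing net with limit $1_E$, and $\nu^{\cK'}$ is a Radon measure. Hence
\[
\nu^{\cK'}(\cC^*W)\ge\int\phi'\prod_j(\phi1_E)\circ\theta_j\,d\nu^{\cK'}\ge\delta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{primecover}}

We use the induction of Section \ref{pet} with new types. Call $P(n,u)$ \emph{low} if it does not depend on $n$. Otherwise write $P=c(u)n^a+(\text{lower powers of }n)$ with $c\ne0$. Its \emph{type} is the pair $(a,\deg c)$, ordered lexicographically, and its \emph{leading part} is the homogeneous part of $c$ of top degree. Weights are defined and compared as before. They are finitely supported functions on a well-ordered set, so they are again well-ordered. We prove the theorem for all $s$, $\cK$ and $W$ by induction on the weight. The empty family is covered by the identity map, and $W\neq\emptyset$.

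If $\cP$ is non-empty and has no low member, we argue exactly as in Case 1. The shear $(m,n,u)\mapsto(m-P_1(n,u),n,u)$ preserves $\lambda$ and every $\nu_w^\cK$, so it preserves $\nu^\cK$.

Otherwise, let $\cP_0$ consist of the low members and $\cP_1$ of the others. Apply Lemma \ref{layer} to $\cP_0$, obtaining $\cC=(O,\Gamma)$ and $\cK'$. The polynomials of $\cP_1^\Gamma$ are
\[
P_i(n+t_j,u+b_j)+q_j(u).
\]
Those with the same $j$ are essentially distinct. So are those with different $j$, since each depends on $t_j$ and on no other coordinate of $t$. The leading coefficient $c(u)$ of $P_i$ has become $c(u+b_j)$, so types and leading parts are unchanged, and no member is low. Thus the weight decreases. Apply the induction hypothesis to $\cP_1^\Gamma$, $\cK'$ and $\cC^*W$, and then Lemma \ref{compose}. \qed

\section{Saturation at almost all times}\label{sec-main}

In this section we prove Theorems \ref{A} and \ref{B} in a stronger form, which involves the ergodic measure $\mu$.

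\subsection{Statement of the result}

Fix a family $\cP=(P_i,U_i)_{1\le i\le d}$ on $\Z^s$, and let $c$ and $\Psi$ be as in Lemma \ref{positive}. For Borel sets $A_1,\ldots,A_d$ in $X$ or in a factor of $X$, let $\Sigma(A)\subseteq\Omega_s$ be the open set where the nil part of $\mu(\bigcap_iT^{-P_i(n)}A_i)$ is positive. Thus $\Sigma(U)=\{\Psi>0\}$.

If $0\le f_i\le1$ and $\{f_i>0\}=A_i$ up to null sets, then the nil part of $\int\prod_if_i\circ T^{P_i(n)}\,d\mu$ is also positive exactly on $\Sigma(A)$. Indeed, $f_i\le\min(1,Nf_i)\le Nf_i$, and the correlations of the functions $\min(1,Nf_i)$ increase uniformly to that of the sets $A_i$ as $N\to\infty$.

\begin{thm}\label{null}
The set $\Sigma(\wh U)\setminus\Sigma(U)$ has $\lambda$-measure zero. If $s=1$, it also has $\nu$-measure zero.
\end{thm}

\begin{proof}
Choose continuous $f_i:Y\to[0,1]$ with $\{f_i>0\}=\wh U_i$, and put $\phi=\prod_if_i\circ\upsilon_i$ and $\Phi=\A_m\phi$. Then $\{\phi>0\}=O(\cP)$. By the unique ergodicity of $Y$, $\Phi$ is the nil part of the correlation of the $f_i$, so $\{\Phi>0\}=\Sigma(\wh U)$. Let $E=\{\Psi=0\}$ and $W=O(\cP)\cap E$. By Lemma \ref{positive}, $\cC^*W=\emptyset$ for every cover $\cC$ of $\cP$.

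Theorem \ref{cover} therefore gives $\lambda(W)=0$. So $\int\Phi1_E\,d\lambda=\int\phi1_E\,d\lambda=0$, which is the first assertion.

Let $s=1$. Add a variable $u\in\Z$ on which nothing depends, and let $\cK=\{n\}$. Lemma \ref{positive} and Theorem \ref{primecover} give $\nu^\cK(W)=0$. For $g\in C(\Omega(n))$,
\[
\int\phi g\,d\nu^\cK=\lim_w\int\phi g\nu_w\,d\lambda=\lim_w\int\Phi g\nu_w\,d\lambda=\int\Phi g\,d\nu .
\]
The equality of the outer terms extends to $g=1_E$, so $\int\Phi1_E\,d\nu=0$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}\label{proofAB}

Let $F=\pr\bigl(\bigcap_i\upsilon_i^{-1}K_i\bigr)$. This is a compact set, and $F\subseteq\Sigma(\wh U)$ by Lemma \ref{fibre} applied to the function $\phi$ above. Also $R(K)\subseteq F$. Indeed, if $T^{P_i(n)}y\in K_i$ for all $i$, choose $m_j$ with $T^{m_j}y_*\to y$ and take a cluster point of $(m_j,n)$.

Let $\ep>0$. By Theorem \ref{null} there is $\delta>0$ such that the compact set $F\cap\{\Psi\le2\delta\}$ has $\lambda$-measure less than $\ep$. Its indicator is bounded by a nilsequence of mean less than $\ep$, so its integer points have upper Banach density less than $\ep$. Since $c-\Psi$ is null, the set
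\begin{equation}\label{small}
\{n\in R(K):\ c(n)\le\delta\}
\end{equation}
has upper Banach density less than $\ep$. If $s=1$, the same argument with $\nu$ and (N4) shows that, for small $\delta$, the set \eqref{small} has upper relative density less than $\ep$ in the primes. Since \eqref{small} contains $R(K)\setminus R(U)$, Theorem \ref{A} follows.

Under the hypothesis of Theorem \ref{B}, $F$ meets each of the decreasing clopen sets $\{\nu_w>0\}$. By compactness and \eqref{supp}, $F$ meets $\operatorname{supp}\nu$. So the open set $\Sigma(\wh U)$ has positive $\nu$-measure, and by Theorem \ref{null} so does $\Sigma(U)$. By (N4), the averages of $c(p)$ over the primes converge to $\int\Psi\,d\nu>0$. Since $c\le1_{R(U)}$, Theorem \ref{B} follows. \qed

\subsection{Pro-nilfactors of finite step}

Let $Z_k$ denote the $k$-step Host--Kra factor. Say that $k$ \emph{controls} $P_1,\ldots,P_d$ if, in every ergodic system, $\int\prod_if_i\circ T^{P_i(n)}\,d\mu$ is null whenever $\E(f_i|Z_k)=0$ for some $i$. Such a $k$ exists by \cite{L05c}, applied to $T\times T$. For the polynomials $0,n,\ldots,dn$ one may take $k=d$ \cite{BHK}. The passage to finite step below follows the approach of \cite{YY,K}.

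\begin{thm}\label{finite}
If $k$ controls $P_1,\ldots,P_d$, then Theorems \ref{A}, \ref{B} and \ref{null} hold with $\inte\overline{\pi_k(U_i)}\subseteq X_k$ in place of $\wh U_i$.
\end{thm}

\begin{proof}
The factor map $Y\to X_k$ is distal, hence open. The image $V_i$ of $\wh U_i$ is open, and $\overline{V_i}=\overline{\pi_k(U_i)}$. On a minimal nilsystem, $Z_k$ is the maximal $k$-step topological nilfactor, and $\E(\cdot|Z_k)$ is the average over its fibres with respect to their Haar measures. Conditional expectation on $Z_k$ is also compatible with factor maps. (See \cite{HK} for these facts.) Since $Y$ is an inverse limit of minimal nilsystems, $\E(1_{\wh U_i}|Z_k)$ is a function on $X_k$ which, up to null sets, is positive exactly on $V_i$. Hence $\Sigma(V)=\Sigma(\wh U)$.

Theorem \ref{null} for the system $X_k$ shows that $\Sigma(\inte\overline V)\setminus\Sigma(V)$ has measure zero for $\lambda$, and for $\nu$ if $s=1$. By Theorem \ref{null} for $X$, the same holds for $\Sigma(\inte\overline V)\setminus\Sigma(U)$. Section \ref{proofAB} now applies with $X_k$ in place of $Y$.
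\end{proof}

\begin{rem}\label{ps}
Theorem \ref{null} implies the main theorem of \cite{GKLMRR}. Let $s=1$ and suppose that $B=R(\wh U)\setminus R(U)$ is piecewise syndetic. Let $B'$ be the closed set of points of $\Omega_1$ all of whose neighbourhoods meet $B$ in a piecewise syndetic set. Finitely many translates of $B$ have a thick union, so by the partition regularity of piecewise syndetic sets the same translates of $B'$ cover $\Omega_1$. Thus $B'$ has interior. But $B'\subseteq\overline{\Sigma(\wh U)}$, and $\Psi=0$ on $B'$ because $c=0$ on $B$. This contradicts Theorem \ref{null}. In the same way Theorem \ref{finite} gives the finite step version in \cite{K}.
\end{rem}

\subsection{The compact sets are needed}

The next example is a product of a rotation and a weakly mixing system. A product of this kind is used for a measure-theoretic counterexample in \cite{OQY2}.

\begin{exam}\label{example}
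\emph{For the polynomials $0,n$ there are a minimal system with $\pi$ open, and open sets $U_1,U_2$, such that $R(\pi U_1,\pi U_2)\supseteq\N$ while $|R(U_1,U_2)\cap[1,N]|\le N/2$ for all $N$.}

Let $X=\T^2\times Z$ be the product of a minimal rotation by $\alpha$ and a non-trivial minimal weakly mixing system $(Z,S)$. It is minimal. Proximal pairs are dense in each fibre, so $X_\infty=\T^2$. Let $C_1=\T\times\{0\}$ and $C_2=\{0\}\times\T$. Since $C_2-C_1=\T^2$, for $n\in\N$ we can choose $a_n$ and $b_n=a_n+n\alpha$ with $\dist(a_n,C_1)<1/n$, $\dist(b_n,C_2)<1/n$ and
\[
a_n\notin(C_1\cup C_2\cup\{a_1,\ldots,a_{n-1}\})+\Z\alpha .
\]
The sets $A=C_1\cup\{a_n:n\in\N\}$ and $B=C_2\cup\{b_n:n\in\N\}$ are compact and of measure zero. So is $F_n=(B-a_n)\cup(b_n-A)$, and $k\alpha\in F_n$ only for $k=n$. Choose a decreasing sequence $\ep_n>0$ such that $2\ep_n<\dist(b_n,B\setminus\{b_n\})$ and such that
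\[
J_n=\{k\in\N\setminus\{n\}:\ \dist(k\alpha,F_n)<2\ep_n\}
\]
satisfies $|J_n\cap[1,N]|\le2^{-n-1}N$ for all $N$. Let $G_1,G_2\subseteq Z$ be disjoint non-empty open sets, write $D(a,\ep)$ for an open ball, and put
\[
U_1=\bigcup_nD(a_n,\ep_n)\times G_1,\qquad U_2=\bigcup_nD(b_n,\ep_n)\times S^nG_2 .
\]
Clearly $R(\pi U_1,\pi U_2)\supseteq\N$. If $k\in R(U_1,U_2)\cap\N$, there are $n,n'$ with $k\neq n'$ and $\dist(k\alpha,b_{n'}-a_n)<2\ep_l$, where $l=\min(n,n')$. If $k=l$, then $k=n<n'$ and $\dist(b_n,b_{n'})<2\ep_n$, which is impossible. So $k\in J_l$, and the bound follows.
\end{exam}

\section{Orbits along the primes and independence}\label{sec-app}

We finish with applications. In this section $s=1$. Let $Y_0$ be the set of $y\in Y$ such that $y\in\inte\pi(U)$ for every open set $U$ meeting $\pi^{-1}(y)$. Each set $\pi(U)\setminus\inte\pi(U)$ is nowhere dense, so $Y_0$ and $\pi^{-1}(Y_0)$ are residual. If $\pi$ is open, for example if $X$ is distal or weakly mixing, then $Y_0=Y$.

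\subsection{Saturation at a single time}

\begin{cor}
Suppose that $\pi$ is open and $P_1,\ldots,P_d$ are essentially distinct. For every $\ep>0$ and all $n$ outside a negligible set, $\{(T^{P_1(n)}x,\ldots,T^{P_d(n)}x):x\in X\}$ is $\ep$-dense, for the maximum metric, in the smallest saturated set containing it.
\end{cor}

\begin{proof}
Cover $X$ by finitely many compact sets $C_l$, each contained in an open set $G_l$ of diameter less than $\ep$. For each tuple $(l_1,\ldots,l_d)$, apply Theorem \ref{A} with $U_i=G_{l_i}$ and $K_i=\pi(C_{l_i})$.
\end{proof}

\subsection{Generic orbits along the primes}

Let $P_1,\ldots,P_d$ be non-constant and essentially distinct, and put $P_0=0$. Define $L_x$ as in Theorem \ref{C}, and likewise $L_y$ for $y\in Y$. For $U_1,\ldots,U_d$ in a countable base of $X$ and $N\in\N$, consider the open set $\bigcup_{p>N}\bigcap_{i=1}^dT^{-P_i(p)}U_i$. Let $X_0$ be the residual set of points of $\pi^{-1}(Y_0)$ which lie on the boundary of none of these sets. Then we have the following criterion.
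\begin{itemize}
\item[$(*)$] Let $x\in X_0$. If $R(U_0,\ldots,U_d)$ contains infinitely many primes for all open sets $U_0\ni x$ and $U_i\ni x_i$, then $(x_1,\ldots,x_d)\in L_x$.
\end{itemize}

\begin{thm}
Let $(X,T)$ be minimal and $x\in X_0$. Then $L_x$ contains every point of $X^d$ lying over $L_{\pi(x)}\cap Y_0^d$. In particular, if $\pi$ is open, then $L_x$ is saturated for generic $x$.
\end{thm}

\begin{proof}
Let $(x_1,\ldots,x_d)$ be such a point and let $U_0,\ldots,U_d$ be as in $(*)$. Put $K_0=\{\pi(x)\}$, and let $K_i\subseteq\wh U_i$ be a compact neighbourhood of $\pi(x_i)$ for $i\ge1$. Then $R(K_0,\ldots,K_d)$ contains infinitely many primes. Apply Theorem \ref{B} and $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $x\in X_0$. The system $Y$ is totally minimal, and hence totally ergodic by (N2).

(1) For each $Q$, the polynomials $1,P_1(Qn+1),\ldots,P_d(Qn+1)$ are linearly independent. Frantzikinakis and Kra \cite{FK} proved that in a totally ergodic system, multiple averages along such polynomials converge in $L^2$ to the product of the integrals. So if $K_0,\ldots,K_d\subseteq Y$ have non-empty interiors, then $R(K_0,\ldots,K_d)$ meets $Q\Z+1$. By Theorem \ref{B}, $R(U_0,\ldots,U_d)$ contains infinitely many primes for all non-empty open sets $U_i$. Now use $(*)$.

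(2) We use the following result of \cite{OQY}. If $(Y,T^Q)$ is minimal, $V\subseteq Y$ is non-empty and open, and $q_1,\ldots,q_d$ are polynomials vanishing at $0$, then every class modulo $Q$ contains an $n$ with $V\cap\bigcap_iT^{-q_i(n)}V\ne\emptyset$. For $q_i(n)=in$ this is \cite[Theorem D]{GHSWY}.

Let $n_0\in\Z$, and let $U_i$ be an open neighbourhood of $T^{P_i(n_0)}x$ for $0\le i\le d$. Put $G=\bigcap_{i=0}^dT^{-P_i(n_0)}U_i$. Choose a compact set $K\subseteq\wh G$ with non-empty interior, and let $K_i=T^{P_i(n_0)}K\subseteq\wh U_i$. Applying the quoted result to $q_i(n)=P_i(n_0+n)-P_i(n_0)$, we see that $R(K_0,\ldots,K_d)$ meets $Q\Z+1$ for every $Q$. By Theorem \ref{B} and $(*)$, $(T^{P_1(n_0)}x,\ldots,T^{P_d(n_0)}x)\in L_x$. Since $L_x$ is closed, this gives one inclusion, and the other is clear.
\end{proof}

\subsection{Independence}

A finite set $F\subseteq\Z$ is an \emph{independence set} for $(U_1,\ldots,U_k)$ if $\bigcap_{j\in F}T^{-j}U_{t(j)}\neq\emptyset$ for every map $t:F\to\{1,\ldots,k\}$.

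\begin{cor}
Let $y\in Y_0$, and let $U_1,\ldots,U_k$ be open sets meeting $\pi^{-1}(y)$. Let $P_1,\ldots,P_d$ be distinct polynomials vanishing at $0$. Then $y$ has a neighbourhood $K$ such that $\{P_1(n),\ldots,P_d(n)\}$ is an independence set for $(U_1,\ldots,U_k)$ for all $n\in R(K,\ldots,K)$ outside a negligible set. It is also an independence set for $n=p-1$, for a set of primes $p$ of positive lower relative density.
\end{cor}

\begin{proof}
Let $K\subseteq\bigcap_j\wh U_j$ be a compact neighbourhood of $y$, and apply Theorem \ref{A} to each of the $k^d$ tuples $(U_{t_1},\ldots,U_{t_d})$. For the last assertion do the same with the polynomials $P_i(n-1)$. For these, $1\in R(\{y\},\ldots,\{y\})$. So Theorem \ref{B}, applied to the system $Y$ and the open set $\inte K$, shows that the primes in $R(K,\ldots,K)$ have positive lower relative density.
\end{proof}

Our proofs give sets of positive measure at almost every time, but they do not describe the orbit of almost every point. This leaves the following question.

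\begin{ques}
Let $(X,T)$ be totally minimal and let $\mu$ be an invariant measure. Is $\{T^px:p\text{ prime}\}$ dense in $X$ for $\mu$-almost every $x$?
\end{ques}

\end{document}
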